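\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\fad}{\mathrm{FAd}}
\newcommand{\flad}{\mathrm{FLAd}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\tPhi}{\widetilde{\Phi}}
\newcommand{\tPsi}{\widetilde{\Psi}}

\title{Growth rates and asymptotics of free adequate monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{adequate monoid, growth, idempotent, retract-free tree}

\begin{document}

\begin{abstract}
We study the spherical growth of free adequate and free left adequate monoids of finite rank. We prove that the exponential growth rate exists, is computable, and equals that of the idempotents, answering a question of Aird and Heath. For the monogenic free adequate monoid, whose rate was known to be at least $2$, we place it between $2.82$ and $3.56$. In rank $k$ we find the rate up to an error of $O(1/k)$.

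We then give asymptotic formulas for the number of elements, and of idempotents, of each length. These hold in the free left adequate monoid of every rank $k\geq 2$, and in the free adequate monoid of every sufficiently large rank.
\end{abstract}
\maketitle

\section{Introduction}

Adequate semigroups were introduced by Fountain \cite{FOU} as a generalisation of inverse semigroups. With their unary operations, adequate and left adequate monoids form quasivarieties, with free objects $\fad(X)$ and $\flad(X)$. Kambites \cite{KAM,KAM2} described these by labelled trees, following Munn's description of free inverse monoids \cite{MUN}, but with trees reduced by \emph{retractions}. Whether a tree retracts can depend on parts of it that are arbitrarily far apart, which makes the elements hard to count.

The growth of free inverse monoids is by now well understood \cite{KNSW,BCM}. That of free adequate monoids was first studied by Aird and Heath \cite{AH}. Let $S(n)$ be the sphere of radius $n$, and $S_E(n)$ the set of idempotents in it. They showed that in $\flad(a)$ the size of $S(n)$ is the number of partitions of $n+1$. They also showed that the idempotents of $\fad(a)$ grow at rate at least $2$ \cite[Theorem~4.18]{AH}, and those of $\fad(X)$ at rate at least $2|X|$. They asked for the idempotent growth rate of $\fad(a)$, whether it equals the growth rate of the whole monoid, and for the rates in higher rank \cite[Questions 4.19, 4.20 and 4.23]{AH}. The idempotents of $\fad(a)$ also occur in \cite{BBSW}, where they are called \emph{rooted cores} and are generated by computer.

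We answer the second question positively in every finite rank. The sequences $|S(n)|^{1/n}$ and $|S_E(n)|^{1/n}$ have a common limit (Theorem~\ref{thm:rate}), which can be computed to any given precision (Corollary~\ref{cor:comp}). Write $\gamma_k$ for this limit in $\fad(X)$ and $\lambda_k$ for it in $\flad(X)$, where $k=|X|$. Theorems~\ref{thm:mono} and~\ref{thm:rank} give
\[
2.82<\gamma_1<3.56,\qquad \gamma_k=2ek-2+\frac1{2e}+O\Big(\frac1k\Big),\qquad \lambda_k=ek-1+\frac1{2e}+O\Big(\frac1k\Big).
\]
We then go beyond the exponential rate. Theorem~\ref{thm:asym} states that, for positive constants $c,c'$ depending on the monoid,
\begin{align*}
|S_E(n)|&\sim c\,\lambda_k^n\,n^{-3/2}, & |S(n)|&\sim c'\,\lambda_k^n\,n^{-1/2} &&\text{in $\flad(X)$, for all $k\geq2$,}\\
|S_E(n)|&\sim c\,\gamma_k^n\,n^{-3/2}, & |S(n)|&\sim c'\,\gamma_k^n\,n^{-3/2} &&\text{in $\fad(X)$, for all large $k$.}
\end{align*}
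We do not find closed forms for the rates, and we do not prove the last line in small rank, in particular in rank one.

Several of our methods are adapted from statistical mechanics. Bridges and their use in Section~\ref{sec:rate} follow Hammersley and Welsh \cite{HW}, and \eqref{eq:tg} is an analogue of the tree-graph inequality of Aizenman and Newman \cite{AN}. The renewal decomposition and the pattern argument of Section~\ref{sec:asym} are modelled on Kesten's work on self-avoiding walks \cite{KES}. The continuity argument in Proposition~\ref{prop:two} is familiar from the lace expansion \cite{MS}.

Section~\ref{sec:prelim} sets up the trees, and Section~\ref{sec:rate} shows that the growth rates exist and agree. Sections~\ref{sec:mono} and~\ref{sec:rank} estimate them in rank one and in higher rank. Section~\ref{sec:asym} proves the asymptotic formulas.

\section{Preliminaries}\label{sec:prelim}

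Fix a finite set $X$ of size $k$, a letter $a\in X$ and, if $k\geq2$, a second letter $a'$. We treat two cases together:
\begin{itemize}
\item the \emph{two-sided case} $\fad(X)$, where $k\geq1$, $\Sigma=X\cup X^{-1}$ and $\delta=1$;
\item the \emph{left case} $\flad(X)$, where $k\geq2$, $\Sigma=X$ and $\delta=0$.
\end{itemize}
In both we put $q=|\Sigma|$. Results on free right adequate monoids follow by duality.

\subsection{Trees}
A \emph{tree} is a finite oriented tree with edges labelled by $X$ and with two chosen vertices, the \emph{start} and the \emph{end}. The path between these is the \emph{spine}; it need not be directed. In the left case we only allow trees whose edges all point away from the start. Trees are counted up to isomorphism, and $|T|$ is the number of edges of $T$.

The words parent, child, depth and height refer to the start as root. An edge labelled $x$ has \emph{type} $x$ at its initial vertex and type $x^{-1}$ at its terminal vertex. If no vertex is specified, we mean its type at the parent, which lies in $\Sigma$.

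A \emph{morphism} preserves directions and labels, so it preserves types and does not increase distances. An \emph{endomorphism} must also fix the start and the end, and therefore fixes the spine. A tree is \emph{retract-free} if its only idempotent endomorphism is the identity.

\begin{theorem}[\cite{KAM,KAM2}, {\cite[Corollary 4.4]{AH}}]
The elements of the monoid correspond to the retract-free trees whose spine is directed from start to end. The idempotents are those whose start and end coincide. The \emph{length} of an element, that is, the least number of occurrences of generators in a term representing it, is its number of edges.
\end{theorem}

Let $S(n)$ and $S_E(n)$ be the sets of elements and of idempotents of length $n$, and let $b_n$ be the number of all retract-free trees with $n$ edges. Counting plane trees gives
\begin{equation}\label{eq:triv}
|S_E(n)|\leq|S(n)|\leq b_n\leq (n+1)(4q)^n,
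\end{equation}
and $b_n=|S(n)|$ in the left case. The generating functions of $|S_E(n)|$, $|S(n)|$ and $b_n$ are denoted $E(z)$, $G(z)$ and $B(z)$.

\subsection{Collapses}
Let $u$ be a vertex of $T$ with parent $v$, and let $T_u$ be the subtree formed by $u$ and its descendants. The \emph{branch at $u$} is $T_u$ together with the edge $vu$; it \emph{hangs from} $v$. It is a \emph{side branch} if $v$ lies on the spine and $u$ does not. A \emph{collapse at $u$} is a morphism from this branch to $T\setminus T_u$ that fixes $v$. For the following lemma, compare \cite{BBSW}.

\begin{lemma}\label{lem:collapse}
The following are equivalent:
\begin{enumerate}[(i)]
\item $T$ is retract-free;
\item there is no collapse at any vertex off the spine;
\item the identity is the only endomorphism of $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
A collapse off the spine extends by the identity to a non-trivial idempotent endomorphism. Conversely, given such an endomorphism, choose $u$ outside its image with parent inside. The image is connected, so it misses $T_u$, and we obtain a collapse at $u$. Thus (i) and (ii) are equivalent, and (iii) clearly implies (i).

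Suppose an endomorphism $\phi$ moves $u$ and fixes its parent. The map that equals $\phi$ on $T_u$ and the identity elsewhere is an endomorphism identifying $u$ with $\phi(u)\notin T_u$. Its idempotent power is non-trivial, so (i) implies (iii).
\end{proof}

\begin{lemma}\label{lem:cut}
Let $P$ be a subtree of a retract-free tree $T$. Choose a start and an end for $P$ so that its spine contains every vertex of $P$ that is the start or end of $T$ or lies on an edge outside $P$. Then $P$ is retract-free.
\end{lemma}
\begin{proof}
Any endomorphism of $P$ extends by the identity to one of $T$.
\end{proof}

In particular, deleting side branches keeps a tree retract-free, and any set of side branches hanging from one vertex forms an idempotent.

\section{Growth rates of free adequate monoids}\label{sec:rate}

\subsection{Bridges}
A \emph{bridge} is a retract-free tree in which every vertex $w$, with nearest spine vertex $v$, satisfies $d(v,w)\leq d(v,\mathrm{end})$ and, in the two-sided case, also $d(v,w)\leq d(v,\mathrm{start})$. Let $\beta_n$ count the bridges with $n$ edges. The \emph{product} of two trees is formed by gluing the end of the first to the start of the second.

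\begin{lemma}\label{lem:bridge}
A product of bridges is a bridge, and $\beta_{m+n}\geq\beta_m\beta_n$.
\end{lemma}
\begin{proof}
Consider a collapse in the product at a non-spine vertex of one factor, and let $v$ be the nearest spine vertex. It sends each $w$ to within distance $d(v,w)$ of $v$, and in the left case to a descendant of $v$. Its image therefore lies in the same factor, contradicting Lemma~\ref{lem:collapse}. The distance conditions clearly pass to the product. No side branch hangs from the end of a bridge, so the size of the first factor determines the factorisation.
\end{proof}

By Fekete's lemma and \eqref{eq:triv}, we may define
\[
\gamma=\lim_{n\to\infty}\beta_n^{1/n}=\sup_{n\geq1}\beta_n^{1/n}\in[1,\infty),\qquad \rho=1/\gamma .
\]

\begin{lemma}\label{lem:upper}
We have $b_n\leq\gamma^n\exp(O(n/\log n))$.
\end{lemma}
\begin{proof}
Let $T$ be retract-free with $n$ edges, where $n$ is large.

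\emph{Left case.} Among the deepest vertices, choose $w$ whose nearest spine vertex $v$ is as deep as possible. If $v$ is not the end, detach the branch $T'$ that hangs from $v$ and contains the end. By Lemma~\ref{lem:cut}, what remains is a bridge when $w$ is taken as its end. Also $T'$ is retract-free and has smaller height than $T$. Repeating this with $T'$ splits $T$ into bridges with distinct positive spine lengths, so into at most $\sqrt{2n}$ bridges. We recover $T$ from these and the position of $v$ in each. Hence $b_n\leq\sum_{j\leq\sqrt{2n}}(n+1)^{2j}\gamma^n$.

\emph{Two-sided case.} If the start and end coincide, we may move the end to a neighbour. So, at the cost of a factor $2$, assume that the spine has an edge.

For each non-spine vertex with children, select a child whose branch has greatest height. The non-spine edges are partitioned into \emph{strands}, each of which begins with the edge to an unselected vertex and follows selected children down to a leaf. The length of a strand is the height of the branch it begins. If $N(D)$ strands have length at least $D$, then $\sum_i2^iN(2^i)\leq2n$. Hence some power of two $D\in[n^{1/2},n^{3/4}]$ has $DN(D)=O(n/\log n)$. Put $N=N(D)\leq\sqrt n$.

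Detach the branches begun by these $N$ strands. Each hangs from the spine or from another of these strands. By Lemma~\ref{lem:cut} we obtain $N+1$ retract-free trees, whose spines are the old spine and the $N$ strands. Every vertex of such a piece $P$ is within distance $D$ of its spine.

Prolong the spine of $P$ at each extremity by a path of length $D$ that maps back and forth onto the adjacent spine edge. The resulting tree $\widehat P$ has a morphism $\theta$ to $P$ that is the identity on $P$ and sends all new vertices into the spine. If $\phi$ is an endomorphism of $\widehat P$, then $\theta\phi$ is the identity on $P$. Each non-spine vertex is its own only preimage under $\theta$, so $\phi$ is the identity. Thus $\widehat P$ is a bridge.

The tree $T$ is determined by $D$, the $N+1$ bridges and the $N$ points of attachment. For given $D$ and $N$ there are at most $(n+1)^{2N+1}\gamma^{n+2D(N+1)}$ possibilities, and the bound follows.
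\end{proof}

\begin{theorem}\label{thm:rate}
In $\fad(X)$ with $k\geq1$, and in $\flad(X)$ with $k\geq2$,
\[
\lim_{n\to\infty}|S_E(n)|^{1/n}=\lim_{n\to\infty}|S(n)|^{1/n}=\lim_{n\to\infty}b_n^{1/n}=\gamma .
\]
\end{theorem}
\begin{proof}
By \eqref{eq:triv} and Lemma~\ref{lem:upper}, it suffices to bound $|S_E(n)|$ from below. Let $s$ be the path with types $a,a^{-1}$ in the two-sided case, and the single edge $a'$ in the left case. Let $T_1,\dots,T_j$ be bridges with $m$ edges, let $h\geq m+3$, and form the bridge
\[
T=T_1\,s\,T_2\,s\cdots T_j\,s\,a^h .
\]
No directed path labelled by a power of $a$ passes through a copy of $s$, so the final factor is the only directed path labelled $a^h$. Every morphism $T\to T$ therefore fixes the end. It follows that $T$ stays retract-free when its end is moved to its start. The resulting idempotent determines the old end, and hence $T_1,\dots,T_j$.

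Every large $n$ equals $j(m+|s|)+h$ for some $h\in[m+3,2m+4]$. Thus $\liminf|S_E(n)|^{1/n}\geq\beta_m^{1/(m+2)}$, and we let $m\to\infty$.
\end{proof}

We write $\gamma=\gamma_k$ in the two-sided case and $\gamma=\lambda_k$ in the left case. In the excluded monoid $\flad(a)$, both rates are $1$ by \cite{AH}.

\subsection{Computing the rate}
Bridges approximate $\gamma$ from below. To approximate it from above, put $B_N(z)=\sum_{n\leq N}b_nz^n$, and for $N\geq10$ let $z_N>0$ be the solution of $B_N(z_N)=\sqrt N/3$.

\begin{proposition}\label{prop:div}
We have $z_N\leq\rho$ and $z_N\to\rho$. In particular, $B(\rho)=\infty$.
\end{proposition}
\begin{proof}
Choose a vertex $w$ of a retract-free tree, and let $v$ be the nearest spine vertex. Split the tree at $v$ into the branch towards the end, the branch towards $w$, and the rest; any of these may have no edges. With the obvious spines, the pieces are retract-free by Lemma~\ref{lem:cut}. Since the tree has no non-trivial automorphisms,
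\begin{equation}\label{eq:tg}
(n+1)b_n\leq\sum_{n_1+n_2+n_3=n}b_{n_1}b_{n_2}b_{n_3}.
\end{equation}
Hence $B_M\leq B_N+B_M^3/N$ for $M>N$. As $\frac13+\frac18<\frac12$, the polynomial $B_M$ cannot take the value $\sqrt N/2$ on $[0,z_N]$. Since $B_M(0)=1$, it stays below this value. So $B(z_N)<\infty$, giving $z_N\leq\rho$ and $B_N(\rho)\geq\sqrt N/3$. Finally, if $z<\rho$ then $B(z)<\sqrt N/3$ for large $N$, and so $z_N>z$.
\end{proof}

\begin{corollary}\label{cor:comp}
There is an algorithm that, given $k$ and a rational $\varepsilon>0$, computes $\gamma_k$ and $\lambda_k$ to within $\varepsilon$.
\end{corollary}
\begin{proof}
We have $\beta_N^{1/N}\leq\gamma\leq1/z_N$. Both bounds are found by a finite search, and both tend to $\gamma$.
\end{proof}

\section{Growth of the monogenic free adequate monoid}\label{sec:mono}

In this section we are in the two-sided case with $X=\{a\}$. Put $p_m=\prod_{i=1}^m(1-z^i)^{-1}$. By \cite[Theorem 4.9]{AH}, the number of elements of $\flad(a)$ with $n$ edges, $m$ of them on the spine, is the number of partitions of $n+1$ into $m+1$ parts. So the elements with $m$ spine edges, counted by their other edges, have generating function $p_{m+1}$. For $m\geq 1$, those with no side branch at the start have generating function $p_m$.

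\begin{lemma}\label{lem:monolow}
We have $\gamma_1\geq1/0.354$.
\end{lemma}
\begin{proof}
Take any oriented path as spine. At each of its vertices attach at most one directed path leading out (an \emph{out-leg}) and at most one leading in (an \emph{in-leg}). Require each out-leg to be longer than every directed path that leaves its vertex by another edge, and dually for in-legs. By Lemma~\ref{lem:collapse}, the tree is retract-free.

Divide the spine into maximal directed paths, called \emph{runs}. The requirement says exactly that each run with its out-legs is an element of $\flad(a)$, and dually for its in-legs. For a run $v_0\to\dots\to v_m$, let $g_m(\ell,j)$ be the generating function for the out-legs at $v_1,\dots,v_{m-1}$, given out-legs of length $\ell$ at $v_m$ and $j$ at $v_0$. Here length $0$ means no leg, and $j=1$ is impossible. Then
\[
\sum_\ell z^\ell g_m(\ell,0)=p_m,\qquad \sum_{\ell,j}z^{\ell+j}g_m(\ell,j)=p_{m+1}.
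\]
Give an extremity of a run the \emph{state} $(\ell,j)$, where $\ell$ is the length of the leg that prolongs the run and $j\neq1$ is the length of the other leg. Define a symmetric matrix and a vector, indexed by states, by
\[
K_{(\ell,j),(\ell',j')}=z^{(\ell+j+\ell'+j')/2}\sum_{m\geq1}z^mg_m(\ell',j)\,g_m(\ell,j'),\qquad f^0_{(\ell,j)}=z^{(\ell+j)/2}.
\]
Our trees with $r$ runs, the first pointing forwards, have generating function $\langle f^0,K^rf^0\rangle$. Obtain $f$ from $f^0$ by halving the entries with $j\neq0$. Then
\[
\langle f,Kf\rangle=\sum_{m\geq1}z^m\Big(\frac{p_m+p_{m+1}}2\Big)^2,\qquad \langle f,f\rangle=\frac1{1-z}\Big(1+\frac{z^2}{4(1-z)}\Big).
\]
At $z=0.354$ we have $\langle f,f\rangle<1.6231$, while the first seven terms of the series exceed
\[
0.9741+0.4109+0.1545+0.0559+0.0199+0.0070+0.0025=1.6248 .
\]
The inequality $\langle f,Kf\rangle>\langle f,f\rangle$ survives restriction to a large finite set of states. The spectral theorem then gives $\langle f,K^{2r}f\rangle\to\infty$. Hence $B(0.354)=\infty$.
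\end{proof}

\begin{lemma}\label{lem:monoup}
We have $\gamma_1\leq1/0.281$.
\end{lemma}
\begin{proof}
Consider the branches that occur in idempotents. One whose first edge is $v\to u$ is an \emph{out-branch}, and \emph{in-branches} are defined dually. Call an out-branch
\begin{itemize}
\item \emph{short} if it is a directed path of length $1$ or $2$;
\item \emph{blunt} if no out-branch hangs from $u$;
\item \emph{restricted} if a short in-branch of length $2$ hangs from $u$.
\end{itemize}
Use the dual terms for in-branches. The branches hanging from $u$ are pairwise non-isomorphic. They also obey the following rules, since breaking any of them gives a collapse.
\begin{enumerate}[(a)]
\item No in-branch is a single edge, and an out-branch that is a single edge is the only out-branch.
\item If there is a short branch of length $2$, every other branch of the same direction is blunt.
\item No out-branch is restricted. If there is an out-branch, no in-branch is restricted.
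\end{enumerate}
For (c), note that a restricted out-branch $u\to u'\leftarrow w\leftarrow w'$ has a collapse at $w$ given by $w\mapsto u$, $w'\mapsto v$. The second assertion is dual.

Let $W$, $F$ and $U$ be the generating functions of the out-branches that are, respectively, neither short nor restricted; restricted; and blunt but not short. They serve for in-branches too. Sets of distinct objects with generating function $W$ have generating function at most $e^W$. So the non-empty sets of out-branches hanging from $u$ have generating function at most $H=z+(e^W-1)+z^2e^U$, and the rules give
\[
W\leq z(He^W-z)+z(e^{W+F}-1),\quad F\leq z^3e^U(H+1),\quad U\leq z(e^{W+F}-1)+z^3e^U .
\]
These inequalities also hold with branches of height at most $h+1$ on the left and at most $h$ on the right.

At $z=0.281$ and $(W,F,U)=(0.2,\,0.04,\,0.102)$, the right-hand sides are less than $0.1998$, $0.0391$ and $0.1008$. By induction on $h$, all three series converge at $0.281$. So does $E\leq\exp(2(z+z^2+W+F))$.
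\end{proof}

Together with Theorem~\ref{thm:rate}, these lemmas give the following.

\begin{theorem}\label{thm:mono}
The growth rate and the idempotent growth rate of $\fad(a)$ both equal $\gamma_1$, and $2.82<\gamma_1<3.56$.
\end{theorem}

\section{Higher rank}\label{sec:rank}

Let $k\geq2$ and put $m=q-\delta$. Define
\begin{align*}
J_+(z,V)&=z\,(z+e^{V-z})^m\,e^{\delta(V-z)},\\
J_-(z,V)&=z(1+V)^m+\tfrac m2z^3(1+V)^{m-1}\big[(1+2V)^m-2(1+V)^m+1\big]\\
&\qquad+\delta mz^3(1+V)^m\big[(1+2V)^{m-1}-(1+V)^{m-1}\big].
\end{align*}

\begin{lemma}\label{lem:J}
Let $z>0$.
\begin{enumerate}[(i)]
\item If $J_+(z,V)\leq V$ for some $V\geq z$, then $z\leq\rho$.
\item If $J_-(z,V)>V$ for all $V\geq0$, then $z\geq\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) In an idempotent, an edge to a leaf is the only edge of its type at the parent. Let $W_h$ be the generating function of the branches of height between $2$ and $h$ that occur in idempotents and begin with a given type. Sorting the branches below the first edge by type gives $z+W_{h+1}\leq J_+(z,z+W_h)$. By induction $z+W_h\leq V$ for all $h$, so $E(z)\leq e^{qV}$.

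(ii) Call a vertex \emph{plain} if the edges at it have distinct types there. We define a class $\mathcal F$ of branches recursively. A branch at $t$ belongs to $\mathcal F$ if it has one of the forms below, and every branch hanging from a named vertex and containing no other named vertex belongs to $\mathcal F$.
\begin{enumerate}[(F1)]
\item $t$ is plain.
\item $t$ has children $u,w$ joined to it by edges of the same type, and $t$ becomes plain on removing one of them. Both $u$ and $w$ are plain, and the sets of types of the edges to their children are non-empty and disjoint.
\item (Two-sided case only.) $t$ is plain and has a child $v$ with a child $u$, such that $vu$ and $vt$ have the same type at $v$, and $v$ becomes plain on removing $u$. The vertex $u$ is plain and has a child, and no edge to a child of $u$ has a type that occurs at $t$.
\end{enumerate}
A collapse requires a repeated type. Each repetition above is harmless, because $u$ (and likewise $w$) has an edge whose type is missing at its only possible image. So every member of $\mathcal F$ is an idempotent.

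In each form, the type at $t$ of the first edge is not repeated. Thus the vertex $v$ in (F3) is the only child of $t$ at which the type of the edge to $t$ is repeated. The form and the named vertices are therefore determined by the branch.

It follows that the generating function $V$ of the members of $\mathcal F$ beginning with a given type satisfies $V=J_-(z,V)$, the three summands corresponding to the three forms. Under the hypothesis, $V$ must be infinite at $z$.
\end{proof}

The branches built from (F1) alone are Munn trees; compare the count of idempotents in \cite{KNSW}.

\begin{theorem}\label{thm:rank}
For every $k\geq2$ we have $m^m/(m-1)^{m-1}\leq\gamma\leq eq$. In particular,
\[
2e(k-1)<\gamma_k\leq2ek,\qquad e(k-1)<\lambda_k\leq ek .
\]
Moreover, as $k\to\infty$,
\[
\gamma_k=2ek-2+\frac1{2e}+O\Big(\frac1k\Big),\qquad \lambda_k=ek-1+\frac1{2e}+O\Big(\frac1k\Big).
\]
\end{theorem}
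\begin{proof}
For $V\geq z$ we have $J_+\leq ze^{qV}$, so Lemma~\ref{lem:J}(i) applies with $z=1/(eq)$ and $V=1/q$. Also $J_-\geq z(1+V)^m$, and the maximum of $V/(1+V)^m$ is $(m-1)^{m-1}/m^m$. This gives the first claims.

Uniformly for bounded $x$ and $y$,
\[
qJ_\pm(x/q,y/q)=xe^y+g_\pm(x,y)/q+O(q^{-2}),
\]
where
\begin{align*}
g_+&=-xe^y(xy-\tfrac12x^2+\delta x),\\
g_-&=-xe^y(\delta y+\tfrac12y^2)+\tfrac12x^3e^y(e^y-1)^2+\delta x^3e^{2y}(e^y-1).
\end{align*}
At $(x,y)=(1/e,1)$ both functions equal $-\kappa$, where $\kappa=(1+\delta)/e-1/(2e^2)$. Put $x=e^{-1}(1+\kappa/q+s/q^2)$. For $q\geq|s|$ and $0\leq y\leq4$ we obtain, with absolute implied constants,
\[
qJ_\pm(x/q,y/q)-y=(e^{y-1}-y)+O(|y-1|/q)+(se^{y-1}+O(1))/q^2 .
\]
If $s$ is a large negative constant, this is negative at $y=1$. If $s$ is a large positive constant, it is positive on $[0,4]$, because $e^{y-1}-y\geq(y-1)^2/(2e)$. In the latter case, for $y\geq4$ and large $q$, we also have $qJ_-\geq x(1+y/q)^m>y$.

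Lemma~\ref{lem:J} now gives $eq\rho=1+\kappa/q+O(q^{-2})$, that is, $\gamma=eq-e\kappa+O(1/q)$.
\end{proof}

\section{Asymptotics of spheres}\label{sec:asym}

Assume $k\geq2$. We cut each retract-free tree into pieces that can be reassembled freely, show that large pieces are rare, and then apply a local limit theorem.

\subsection{Blocks}
Let $u$ have parent $v$, and let $r\geq1$. An \emph{$r$-collapse at $u$} is a morphism to $T\setminus T_u$, fixing $v$, from the part of the branch at $u$ within distance $r$ of $v$. By convention there is none if $T_u$ contains the end at distance less than $r$ from $v$.

Let $R(u)$ be the supremum of those $r$ for which there is an $r$-collapse at $u$, or $0$ if there are none. By Lemma~\ref{lem:collapse}, $T$ is retract-free if and only if every $R(u)$ is finite. The \emph{zone} of $u$ is then the set of vertices within distance $R(u)$ of $v$; in the left case we keep only those in $T_v$. Its \emph{centre} is $v$ and its \emph{radius} is $R(u)$. We use two observations.
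\begin{enumerate}[(Z1)]
\item $R(u)$ is determined by the edges incident with the zone, and by the position of the end if it lies in the zone. In the left case only the edges leaving vertices of the zone matter.
\item If $R=R(u)\geq1$, the zone contains two edge-disjoint paths from $v$, one of length $R$ and one of length at most $R$, whose words of types are equal in the free group on $X$. In the left case the words are identical.
\end{enumerate}
For (Z2), the branch has a vertex at distance $R$ from $v$, since otherwise an $R$-collapse would be an $(R+1)$-collapse. Take the paths from $v$ to this vertex and to its image.

An edge is \emph{tied} if both its endpoints lie in a common zone, and \emph{free} otherwise. The \emph{blocks} are the components that remain when the free edges are deleted. A \emph{tile} is a block $P$ together with its incident free edges, with the end marked if it lies in $P$. Unless $P$ contains the start, one of these edges is the \emph{entrance}, which leads towards the start. The others are \emph{exits}.

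Suppose we assemble tiles into a tree by identifying exits with entrances of the same type, using at most one marked tile. If none is used, we place the end at the start. By (Z1) the zones are unchanged, so the tree is retract-free and has exactly these tiles. A tile has no non-trivial automorphism, since one that moved $u$ and fixed its parent would give an $(R(u)+1)$-collapse. Its exits can therefore be told apart.

Give a tile the weight $z^jt^l$, where $l$ is its number of exits and $j$ is its number of other edges. Let $\Phi(z,t)$ and $\tPhi(z,t)$ sum the weights of the unmarked and the marked tiles with an entrance of a given type. They do not depend on the type, as we may permute letters and, in the two-sided case, reverse all edges with a given label. Define $\Psi$ and $\tPsi$ in the same way for tiles containing the start.

Let $Y(z)$ count the assemblies of unmarked tiles that hang from a given exit, that edge included. Then $Y\leq zE$ coefficientwise and, evaluating at $(z,Y)$,
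\begin{equation}\label{eq:system}
Y=\Phi,\qquad E=\Psi,\qquad B=\tPsi+\frac{\Psi_t\,\tPhi}{1-\Phi_t}.
\end{equation}
The last equation follows the spine from tile to tile, the derivatives choosing the exits it uses. Differentiating the first gives $Y'=\Phi_z+\Phi_tY'$, so
\begin{equation}\label{eq:sub}
\Phi_t(z,Y(z))<1\qquad(0<z<\rho).
\end{equation}

Put $\tau=Y(\rho)$. Say that a series $\sum h_{jl}z^jt^l$ with non-negative coefficients has \emph{order $p$} if $\sum h_{jl}(j+l)^p\rho^j\tau^l<\infty$. Our next aim is the following property.
\begin{equation}\tag{M}\label{eq:M}
\text{$\tau$ is finite, and $\Phi$, $\tPhi$, $\Psi$ and $\tPsi$ have order $4$.}
\end{equation}
We write $\|P\|$ for the number of vertices of a block plus its number of exits. This is at least $j+l$.

\subsection{The left case}
Here entrances do not affect zones, so $\Phi=z\Psi$, $\tPhi=z\tPsi$ and $Y=zE$. In this subsection the \emph{weight} of a tree is $\wt(T)=\rho^{|T|}$.

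\begin{lemma}\label{lem:tau}
We have $\tau<1$.
\end{lemma}
\begin{proof}
Let $A(z)$ count the idempotents in which every edge at the start is labelled $a$. Then $E=A^k$. Planting an idempotent with a marked edge on a new edge labelled $a$ shows that $A'\geq zE'=kzA^{k-1}A'$. Hence $k\rho A(\rho)^{k-1}\leq1$. By Theorem~\ref{thm:rank}, $A(\rho)^{k-1}\leq e$. So for $k\geq3$,
\[
\tau=\rho A(\rho)^k\leq A(\rho)/k\leq\sqrt e/3<1 .
\]

For $k=2$, we may also plant two non-trivial idempotents side by side, one having only edges $a$ at its start and the other only edges $a'$. This gives $A'\geq zE'+2z^2(A-1)A'$, so $1\geq2\rho A(\rho)+2\rho^2(A(\rho)-1)$. Therefore
\[
\tau=\rho A(\rho)^2\leq\frac{(1+2\rho^2)^2}{4\rho(1+\rho)^2}.
\]
We have $\rho\leq0.25$ by Theorem~\ref{thm:rank}, and $\rho\geq0.21$ by Lemma~\ref{lem:J}, since $J_+(0.21,0.55)<0.548$. On this interval the bound is decreasing, and at $0.21$ it is less than $0.97$.
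\end{proof}

In particular $E(\rho)<\infty$, so the total weight $\varepsilon_d$ of the idempotents of height greater than $d$ tends to $0$. Let $\Omega_\ell$ be the total weight of the retract-free trees with spine length $\ell$.

\begin{lemma}\label{lem:Omega}
We have $\Omega_\ell\leq e^{o(\ell)}$.
\end{lemma}
\begin{proof}
The bridges with spine length $\ell\geq1$ have total weight at most $1$. Otherwise their generating function would exceed $1$ at some $z<\rho$, and their products would give $B(z)=\infty$.

Now take any retract-free tree. For each $d$, consider the spine vertex at distance $d$ from the end, and delete all its side branches if one of them has height greater than $d$. This leaves a bridge, so $\Omega_\ell\leq\prod_{d=0}^\ell(1+\varepsilon_d)$.
\end{proof}

We record two consequences of Lemma~\ref{lem:cut}.
\begin{enumerate}[(W1)]
\item Fix $p$. The retract-free trees with $p$ marked vertices, in which these and the end have depth at most $h$, have total weight at most $e^{o(h)}$. Indeed, cutting at the marked vertices, at the end, and where the paths to them diverge gives a bounded number of retract-free trees with spine length at most $h$. The same bound holds if branches hanging from marked vertices are first removed.
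\item The branches containing a path from their top vertex with a prescribed word of length $R$ have total weight at most $(\rho E(\rho))^R=\tau^R$. Indeed, an idempotent hangs from each of the last $R$ vertices of the path.
\end{enumerate}

\begin{lemma}\label{lem:gap}
The total weight of the retract-free trees with spine length $\ell$, whose last $\lceil\ell/2\rceil$ spine edges are all tied, decays exponentially in $\ell$.
\end{lemma}
\begin{proof}
Let the spine be $v_0,\dots,v_\ell$, let $R_i$ be the largest radius of a zone centred at $v_i$ (or $0$ if there is none), and put $I_i=[i,i+R_i]$. A spine edge is tied exactly when both its indices lie in some $I_i$.

Suppose $R_i=R\geq1$. Of the two paths in (Z2), one lies in a side branch at $v_i$. The other follows the spine for some $j\leq R$ steps and then, if $j<R$, enters a second side branch. The word of the first path is determined by the spine and this second branch. By (W2) and Lemmas~\ref{lem:tau} and~\ref{lem:Omega}, the possibilities for these branches have total weight at most $\tau^R\sum_{j\leq R}\Omega_{R-j}\leq C\theta^R$, for constants $C$ and $\theta<1$. Deleting them leaves a retract-free tree with the same spine. Hence the trees in which a prescribed family of disjoint non-trivial intervals $I_i$ occurs have total weight at most $\Omega_\ell\prod_i C\theta^{R_i}$.

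We shall choose constants $L$ and $M$. Call $I_i$ \emph{long} if $R_i>L$. In the last half of the spine fix $g=\lfloor\ell/(6L)\rfloor$ disjoint \emph{windows}, each consisting of $3L$ consecutive vertices other than the end. A window is \emph{good} if it meets no long interval and all its side branches have height at most $M$.

\emph{Most windows are good.} Suppose at least $g/4$ windows meet long intervals. Choose disjoint long intervals greedily, in decreasing order of length. Their threefold dilates cover all long intervals, and the dilate of $I_i$ meets at most $3R_i/L$ windows. So the chosen lengths sum to at least $gL/12$, which exceeds $\ell/100$ for large $\ell$. These trees have total weight at most
\[
\Omega_\ell\,\theta^{\ell/200}\Big(1+C\sum_{R>L}\theta^{R/2}\Big)^{\ell+1},
\]
which decays exponentially if $L$ is large. Fix such an $L$.

The trees in which at least $g/4$ windows have a side branch of height greater than $M$ have total weight at most $\Omega_\ell\,2^{\ell+1}\varepsilon_M^{g/4}$. Fix $M$ so that this also decays exponentially. It remains to treat the trees $Q$ as in the statement that have at least $g/2$ good windows.

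\emph{Modifying good windows.} Let $J$ be any set of good windows of $Q$. In each of them, delete the side branches in the middle third, and replace the spine edge leaving the middle third by a path of $M+1$ edges with the same label. Call the result $Q_J$.

By (Z1) and goodness, a zone centred on the spine is unchanged unless its centre lies in the first two thirds of a modified window. If $v$ lies in the first third, then the part of $Q_J$ within distance $L+1$ below $v$ is a subtree of the corresponding part of $Q$. So its side branches still have no $(L+1)$-collapse, and $Q_J$ is retract-free.

In $Q_J$, the zones centred in the first third of a modified window have radius at most $M$, by (Z2). Those centred in the middle third or at new vertices have radius $0$. Hence the last edge of each new path is free. On the other hand, from the first window onwards, the spine edges outside the modified windows remain tied. This is because the zones that were changed had radius at most $L$ in $Q$, and so tied spine edges only within their own window.

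We can thus locate the modified windows in order: the next free spine edge lies in the next one, which leaves at most $3L+M$ positions for it. The spine length $\ell+Ms$ of $Q_J$ determines $s=|J|$, so there are at most $(3L+M)^s$ possibilities for $J$. Given $Q_J$ and $J$, the possible trees $Q$ have total weight at most $\wt(Q_J)(E(\rho)^L\rho^{-M})^s$. With $c=\rho^ME(\rho)^{-L}/(3L+M)$, we conclude that
\[
(1+c)^{g/2}\sum_Q\wt(Q)\leq\sum_Q\sum_J c^{|J|}\wt(Q)\leq\sum_{s\leq g}\Omega_{\ell+Ms}\leq e^{o(\ell)} .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:left}
Property \eqref{eq:M} holds in the left case for every $k\geq2$.
\end{proposition}
\begin{proof}
Since $\Psi$ is a subsum of $\tPsi$, it suffices to treat $\tPsi$. Filling the exits of its tiles gives the retract-free trees $T$ whose start and end lie in the same block $P$. Let $\mathcal T_h$ be the set of those in which $P$ has height $h$. We claim that the total weight of $\mathcal T_h$ decays exponentially.

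If the end has depth at least $h/2$, then Lemma~\ref{lem:gap} applies, since the whole spine is tied. Otherwise choose $w\in P$ of depth $h$, and let $w'$ be its ancestor of depth $\lceil h/2\rceil$. Let $Q$ be $T_{w'}$, with start $w'$ and end $w$. Making $w$ the end only truncates radii at the distance to $w$. So a spine edge of $Q$ that is tied in $T$ by a zone centred in $Q$ is also tied in $Q$.

If the last half of the spine of $Q$ is tied in $Q$, apply Lemma~\ref{lem:gap} to $Q$ and (W1) to the rest of $T$. If not, then for large $h$ some zone centred above $w'$ has radius at least $h/5$. By (Z2), two edge-disjoint paths of length $\lceil h/5\rceil$ with the same word leave its centre. One of them lies in a branch that does not contain the end. Applying (W2) to this branch, and (W1) to the rest of $T$ with the other path marked, bounds the weight by $\tau^{h/5}e^{o(h)}$. This proves the claim.

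For $T\in\mathcal T_h$, the number $\|P\|$ is at most the number of vertices of depth at most $h+1$. So $\sum_{\mathcal T_h}\wt(T)\|P\|^8\leq e^{o(h)}$ by (W1). By the Cauchy--Schwarz inequality, $\sum_{\mathcal T_h}\wt(T)\|P\|^4$ decays exponentially, and we may sum over $h$.
\end{proof}

\subsection{The two-sided case}
Call a tile \emph{trivial} if its block is a single vertex. The edges at that vertex then have distinct types, so the trivial tiles contribute $z(1+t)^{q-1}$ to $\Phi$ and $(1+t)^q$ to $\Psi$.

\begin{lemma}\label{lem:skel}
There is an absolute constant $C$ with the following property. Let $q\geq C$, $0<z\leq1/q$ and $E(z)\leq4$. Multiply the weight at $(z,Y(z))$ of each non-trivial tile by $\|P\|^4$. Then the sum is at most $Cq^{-1/2}$ for each of $\Psi$ and $\tPsi$, and at most $Czq^{-1/2}$ for each of $\Phi$ and $\tPhi$.
\end{lemma}
\begin{proof}
Fill the exits and remove the entrance, if there is one; this accounts for the factor $z$. We obtain a retract-free tree $T$, which determines the tile and its filling. We must sum $z^{|T|}$ over such trees with four chosen vertices, each lying in $P$ or at the far end of an exit.

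Let $K$ be the subtree spanned by the top vertex of $P$, one of its neighbours in $P$, the end if it is marked, and the four chosen vertices. It is a union of at most six paths. All but at most four of its edges lie in zones, and at least one does.

From the zones containing an edge of $K$, choose disjoint ones greedily, in decreasing order of radius. Let them have centres $v_i$ and radii $R_i\geq1$, and put $R=\sum_iR_i\geq1$. Each zone considered lies within distance $3R_i$ of some $v_i$, so $|K|\leq36R+4$.

Add to $K$ the path to each $v_i$ and the two paths $\pi_i,\sigma_i$ given by (Z2), where $\pi_i$ has length $R_i$. This gives a subtree with $\ell\leq43R$ edges, which we call the \emph{skeleton}. Ignoring types, there are at most $C_0^R$ possible skeleta with all this data marked, for an absolute constant $C_0$. Indeed, the paths $\pi_i\cup\sigma_i$ are disjoint, so they are specified by colouring the edges with three colours and marking the set of centres.

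There are $q^{\ell-R}$ ways to give types to the edges outside the $\pi_i$. These fix the value of the word of each $\pi_i$ in the free group. At most $2^rq^{r/2}$ words of length $r$ have a given value: in the Cayley tree, a step towards the destination is determined, and at most $r/2$ steps lead away from it. So there are at most $q^\ell(2/\sqrt q)^R$ choices of types in all.

The rest of $T$ consists of an idempotent at each of the $\ell+1$ vertices of the skeleton, by Lemma~\ref{lem:cut}. Since $qz\leq1$, the whole sum is at most
\[
\sum_{R\geq1}C_0^R\,4^{43R+1}(2/\sqrt q)^R=O(q^{-1/2}).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:two}
There is $k_0$ such that \eqref{eq:M} holds in the two-sided case for all $k\geq k_0$.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:rank}, $\rho\leq1/q$. Suppose $0<z<\rho$ and $E(z)\leq4$. Put $y=qY(z)$, so that $y\leq4$. By \eqref{eq:system} and Lemma~\ref{lem:skel},
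\[
y=qz(1+y/q)^{q-1}+O(q^{-1/2}),\qquad E(z)=(1+y/q)^q+O(q^{-1/2}).
\]
Keeping only the trivial tiles in \eqref{eq:sub} gives $(q-1)z(1+y/q)^{q-2}<1$. Hence $y\leq1+O(q^{-1/2})$, and $E(z)\leq e+O(q^{-1/2})<3$ for large $q$.

Thus $E$ takes no value in $[3,4]$ on $[0,\rho)$. As $E$ is continuous there and $E(0)=1$, we get $E(\rho)\leq3$. Lemma~\ref{lem:skel} therefore applies at $z=\rho$.
\end{proof}

\subsection{Asymptotic formulas}
We use the local limit theorem in the following form \cite[Theorem 22.1]{BR}. Let $Z_m$ be a sum of $m$ independent copies of a random vector in $\mathbb Z^2$ with finite second moments and mean $\nu$. Suppose the differences of its possible values generate $\mathbb Z^2$. If $\varphi$ is the centred Gaussian density with the same covariance, then as $m\to\infty$,
\begin{equation}\label{eq:llt}
\sup_{w\in\mathbb Z^2}\Big(1+\frac{|w-m\nu|^2}m\Big)\Big|m\,\mathbb P(Z_m=w)-\varphi\Big(\frac{w-m\nu}{\sqrt m}\Big)\Big|\longrightarrow0 .
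\end{equation}

\begin{lemma}\label{lem:transfer}
Assume \eqref{eq:M}. Then $\Phi_t(\rho,\tau)=1$. Moreover, if $H(z,t)$ has order $3$ and depends on $t$, there are $c,c'>0$ such that
\[
[z^n]H(z,Y)\sim c\,\gamma^nn^{-3/2},\qquad [z^n]\frac{H(z,Y)}{1-\Phi_t(z,Y)}\sim c'\,\gamma^nn^{-1/2}.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:sub}, $\Phi_t(\rho,\tau)\leq1$. Strict inequality would make $B(\rho)$ finite, by \eqref{eq:system} and \eqref{eq:M}, contrary to Proposition~\ref{prop:div}.

Let $(\xi,\eta)$ take the value $(j,l)$ with probability $\rho^j\tau^{l-1}[z^jt^l]\Phi$. Then $\xi\geq1$, $\mathbb E\eta=1$, and the second moments are finite. Put $\mu=\mathbb E\xi$.

We check the lattice condition. The values $(1,0)$ and $(1,1)$ come from blocks with one vertex. Next take a vertex $v$ with two children of type $a$, one carrying an exit of type $a$ and the other an exit of type $a'$. In the two-sided case, also give $v$ a parent, joined to it by an edge of type $a$. With an entrance of type $a$ this is a tile, consisting of one zone of radius $1$. It remains a tile when a leaf of type $a'$ is added at $v$. So the differences of possible values include $(0,1)$ and $(1,0)$.

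Let $Z_m$ be a sum of $m$ copies of $(\xi,\eta-1)$, and for $i\in\{0,1\}$ put
\[
\Gamma_i(n,l)=\sum_{m\geq1}m^{-i}\,\mathbb P(Z_m=(n,l)).
\]
This vanishes for $n\leq0$. By \eqref{eq:llt}, $\mathbb P(Z_m=(n,l))\leq C/(m+(n-\mu m)^2)$. Hence $\Gamma_i(n,l)=O(n^{-i-1/2})$ uniformly in $l$, and for fixed $\Lambda$ the terms with $|n-\mu m|>\Lambda\sqrt n$ contribute $(O(1/\Lambda)+o(1))\,n^{-i-1/2}$. For fixed $l$, the remaining terms form a Riemann sum for $\int_{-\Lambda\sqrt\mu}^{\Lambda\sqrt\mu}\varphi(s,0)\,ds$, by \eqref{eq:llt}. Letting $\Lambda\to\infty$, we find $\Gamma_i(n,l)\sim c_in^{-i-1/2}$, with $c_i>0$ independent of $l$.

Lagrange inversion \cite{GES}, applied to $Y=\Phi(z,Y)$, gives
\begin{align*}
H(z,Y)&=H(z,0)+\sum_{m\geq1}\frac1m[t^{m-1}]H_t\Phi^m,\\
\frac{H(z,Y)}{1-\Phi_t(z,Y)}&=H(z,0)+\sum_{m\geq1}[t^m]H\Phi^m .
\end{align*}
Write $H=\sum h_{jl}z^jt^l$. The coefficients of $z^n$ in these two series, multiplied by $\rho^n$, are
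\[
h_{n0}\rho^n+\sum_{j,l}l\,h_{jl}\rho^j\tau^l\,\Gamma_1(n-j,-l)
\quad\text{and}\quad
h_{n0}\rho^n+\sum_{j,l}h_{jl}\rho^j\tau^l\,\Gamma_0(n-j,-l).
\]
Since $H$ has order $3$, the first term and the terms with $j>n/2$ contribute $O(n^{-2})$. Dominated convergence applies to the rest, and gives the result with $c=c_1\tau H_t(\rho,\tau)$ and $c'=c_0H(\rho,\tau)$.
\end{proof}

\begin{theorem}\label{thm:asym}
There are positive constants $c,c'$, depending on the monoid, such that the following hold as $n\to\infty$.
\begin{enumerate}[(i)]
\item In $\flad(X)$, for every $k\geq2$,
\[
|S_E(n)|\sim c\,\lambda_k^n\,n^{-3/2},\qquad |S(n)|\sim c'\,\lambda_k^n\,n^{-1/2}.
\]
\item In $\fad(X)$, for every $k\geq k_0$,
\[
|S_E(n)|\sim c\,\gamma_k^n\,n^{-3/2},\qquad |S(n)|\sim c'\,\gamma_k^n\,n^{-3/2}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Property \eqref{eq:M} holds by Propositions~\ref{prop:left} and~\ref{prop:two}. Lemma~\ref{lem:transfer} with $H=\Psi$ gives both formulas for $|S_E(n)|$. In the left case $G=B$, and we apply the lemma to the two summands of $B$ in \eqref{eq:system}, with $H=\tPsi$ and $H=\Psi_t\tPhi$.

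In the two-sided case, $G$ is given by the formula for $B$ with each of $\tPsi$, $\Psi_t$, $\tPhi$ and $\Phi_t$ replaced by the subsum in which the spine is directed forwards. Let $\Theta$ be this subsum of $\Phi_t$. It omits the trivial tiles through which the spine leaves by an exit of type in $X^{-1}$, so $\Theta(\rho,\tau)<1$. Therefore $1/(1-\Theta)$ has order $3$. Thus $G=H(z,Y)$ for a series $H$ of order $3$, and the first formula of Lemma~\ref{lem:transfer} applies.
\end{proof}

So in large rank a positive limiting proportion of each sphere of $\fad(X)$ is idempotent, whereas in $\flad(X)$ with $k\geq 2$ the proportion has order $1/n$.

We have not tried to compute $k_0$, and the proof of Lemma~\ref{lem:skel} would give a very large value. Rank one needs a different idea. The free group is then $\mathbb Z$, so the coincidence in (Z2) is no longer exponentially unlikely.

\begin{question}
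Does Theorem~\ref{thm:asym}(ii) hold in every rank, and in particular for $\fad(a)$?
\end{question}

\begin{question}
Is $\gamma_1$ algebraic?
\end{question}

\end{document}
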